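\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pol}{\mathbf{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Irr}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{prop}[defi]{\indent Proposition}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{cor}[defi]{\indent Corollary}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Minimal cubature formulas, Chebyshev polynomials\\[1mm] and Hecke operators}
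\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize
We consider a product of semicircle laws, whose variables are graded like the coordinates of the free nilpotent groups on $q$ generators, $q$ being a prime power. We determine exactly the least number of nodes of a cubature formula of weighted degree $2n$ for this measure: it is $1+q+\cdots+q^n$, so that Stroud's lower bound is attained for every $n$. The weights are positive and the nodes lie in the support of the measure. The nodes are the Hecke eigenvalues of an explicit space of cusp forms over $\F_q(t)$. They play, in arbitrarily many variables, the role of the Morrow--Patterson points of the square.
\end{quote}

\noindent{\bf Keywords:} minimal cubature formulas, Stroud's bound, Chebyshev polynomials of the second kind, Hecke operators, function fields, Lagrange interpolation, iterated integrals.

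\smallskip
\noindent{\bf Mathematics Subject Classification (2020):} 65D32, 41A05, 41A63, 11F25, 11R58, 60L10

\tableofcontents

\section*{Introduction}

Let $\mu(dx)=\frac1{2\pi}\sqrt{4-x^2}\,dx$ be the semicircle law on $[-2,2]$, and let $q$ be a prime power. We attach a real variable $x_p$ to each monic irreducible polynomial $p\in\F_q[t]$, and give it the degree of $p$. Let $\Pol_n$ be the space of real polynomials of degree at most $n$ in these variables. For example, if $q=2$, there are two variables $x,y$ of degree $1$ and one variable $z$ of degree $2$, so
$$\Pol_2=\mathrm{Vect}(1,\;x,\;y,\;x^2,\;xy,\;y^2,\;z).$$
We let the variables be independent with law $\mu$, and denote their joint law by $\boldsymbol\mu$. A \emph{cubature formula of degree $2n$} is an identity
\begin{equation}\label{cub}
\int f\,d\boldsymbol\mu=\sum_{i=1}^N\lambda_i f(x^{(i)}),\qquad f\in\Pol_{2n}.
\end{equation}
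We would like to know how small $N$ can be.

Tchakaloff's theorem \cite{Tch} gives a formula with positive weights and $N\le\dim\Pol_{2n}$, which is of order $q^{2n}$. Stroud's argument \cite{Stroud} shows that $N\ge\dim\Pol_n$, which is of order $q^n$. We prove that the lower bound is the answer.

\medskip
\noindent{\bf Main theorem.} {\it For every prime power $q$ and every $n\ge0$, the least number of nodes of a formula (\ref{cub}) is
$$\dim\Pol_n=1+q+\cdots+q^n.$$
It is attained by a formula with positive weights, all of whose nodes have their coordinates in $[-2,2]$.}

\medskip
Finding measures for which Stroud's bound is attained in every degree is a classical problem. In one variable Gauss quadrature does it for any measure. In two variables Morrow and Patterson \cite{MP} showed that $\mu\otimes\mu$ has this property; see \cite{Xu1,Xu2} for what is known in the plane. The examples of \cite{BSX,LiXu} exist in any dimension, but they come from symmetric functions and are not product measures. For Chebyshev weights on cubes of dimension at least three, the formulas of \cite{DVX} do not reach the lower bounds.

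When the degree is fixed and the dimension is large, Victoir \cite{Victoir} and Kuperberg \cite{Kup} obtain small positive formulas from error-correcting codes. Kuperberg reaches the order of magnitude of Stroud's bound for the uniform measure on the cube. Hinrichs and Novak \cite{HN} treat all symmetric product measures, but allow negative weights. None of these constructions gives equality in every degree.

One reason is that the equations are overdetermined. In our case, keep only the $q$ variables of degree $1$. For fixed $n\geq2$ and large $q$, there remain about $q^{2n}/(2n)!$ equations for about $q^{n+1}$ unknowns.

The grading we use is a familiar one. The number of variables of degree $k$ is the dimension of the component of degree $k$ of the free Lie algebra on $q$ generators. So $\Pol_n$ may be identified with the space spanned by the iterated integrals of order at most $n$ of a path in $\R^q$. This is the setting of cubature on Wiener space \cite{LV} when there is no drift, and we return to it in subsection 5.2.

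\medskip
The proof has a commutative model in the construction of Singer and Bose--Chowla \cite{BC}. If $M$ is irreducible of degree $n+1$, the monic polynomials of degree at most $n$ represent each class of $(\F_q[t]/M)^*/\F_q^*$ once. The characters of this group then make the monomials of degree at most $n$ on a product of circles orthonormal. We replace these characters by cusp forms on $GL_2$.

Several ingredients are borrowed. The passage from commuting self-adjoint operators to cubature formulas is standard, see \cite{DST}. The group and the character of section 2 form a cuspidal type in the sense of \cite[\S15]{BH}, and the functions of section 3 are the analogues of the forms of minimal type of Hu, Nelson and Saha \cite{HNS}. The computation of subsection 4.1 is a Petersson formula without off-diagonal terms; see \cite{HPY} for such formulas with prescribed local components over $\mathbb{Q}$. Bounding a space of automorphic forms by counting the double cosets which can support them is a method used by Heinloth, Ng\^o and Yun \cite{HNY}. What we add is that, for a suitable type, the number of these double cosets and the range of exact orthogonality match with no loss.

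Section 1 reduces the problem to the construction of a small module over the algebra of Chebyshev polynomials. Section 2 introduces a group $J$ of matrices and a character $\chi$ of $J$. In section 3 we define the module and bound its dimension. The main theorem is proved in section 4. The argument is elementary, except for the position of the nodes, which follows from a theorem of Drinfeld \cite{Drinfeld}. The last section gives applications and says what is left open.

\medskip
{\bf Remark.} No assumption is made on the characteristic of $\F_q$.

\section{Chebyshev polynomials and cubature formulas}

\subsection{A basis indexed by monic polynomials}

{\bf Notations.} We put $\F=\F_q$ and $A=\F[t]$. The set of monic irreducible elements of $A$ is denoted by $\Irr$. The letter $m$ always denotes a monic element of $A$. The measure $\boldsymbol\mu=\mu^{\otimes\Irr}$ lives on the compact cube $\Omega=[-2,2]^{\Irr}$.

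\medskip
The Chebyshev polynomials of the second kind are defined by
\begin{equation}\label{rec}
U_0=1,\qquad U_1=x,\qquad xU_k=U_{k+1}+U_{k-1}\quad(k\ge1).
\end{equation}
Equivalently, $U_k(2\cos\vartheta)=\sin((k+1)\vartheta)/\sin\vartheta$. They are orthonormal for $\mu$, and $|U_k|\le k+1$ on $[-2,2]$.

\begin{defi}
If $m=\prod_{p\in\Irr}p^{k_p}$, we put $\mathbf U_m=\prod_{p\in\Irr}U_{k_p}(x_p)$.
\end{defi}

For example, if $q=2$, $x=x_t$, $y=x_{t+1}$ and $z=x_{t^2+t+1}$:
$$\mathbf U_{t^2}=x^2-1,\qquad \mathbf U_{t^2+t}=xy,\qquad \mathbf U_{t^2+1}=y^2-1,\qquad \mathbf U_{t^2+t+1}=z.$$
The polynomial $\mathbf U_m$ has degree $\deg m$. By unique factorization in $A$, the $\mathbf U_m$ with $\deg m\le n$ form an orthonormal basis of $\Pol_n$ in $L^2(\boldsymbol\mu)$. Hence
$$D_n:=\dim\Pol_n=1+q+\cdots+q^n .$$
Moreover, $\int\mathbf U_m\,d\boldsymbol\mu$ is $1$ if $m=1$, and $0$ otherwise.

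\subsection{Reminders on cubature formulas}

\begin{lemma}[Stroud's bound]\label{stroud}
Suppose that (\ref{cub}) holds with $\lambda_i\in\R$ and $x^{(i)}\in\R^{\Irr}$. Then $N\ge D_n$. If $N=D_n$, then evaluation at the nodes is a bijection from $\Pol_n$ to $\R^N$, the nodes are distinct, and the weights are positive.
\end{lemma}

\begin{proof}
If $f\in\Pol_n$ vanishes at all nodes, then $\int f^2d\boldsymbol\mu=0$, so $f=0$. The evaluation map is thus injective. If $N=D_n$ it is bijective, so there is $\ell_i\in\Pol_n$ with $\ell_i(x^{(j)})=\delta_{ij}$. Then $\lambda_i=\int\ell_i^2\,d\boldsymbol\mu>0$.
\end{proof}

\begin{lemma}\label{spectral}
Let $(T_p)_{p\in\Irr}$ be commuting self-adjoint operators on a Hermitian space of finite dimension $N$. Let $T_m$ be obtained by substituting $T_p$ for $x_p$ in $\mathbf U_m$. Suppose that a unit vector $\xi$ satisfies
$$\langle T_m\xi,\xi\rangle=0\qquad\mbox{for }1\le\deg m\le2n .$$
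Then (\ref{cub}) holds with $N$ nodes, which are the joint eigenvalues of the $T_p$.
\end{lemma}

\begin{proof}
Take an orthonormal basis $(\varphi_i)$ with $T_p\varphi_i=x^{(i)}_p\varphi_i$ for all $p$, and put $\lambda_i=|\langle\xi,\varphi_i\rangle|^2$. Then
$\sum_i\lambda_i\mathbf U_m(x^{(i)})=\langle T_m\xi,\xi\rangle$. This is equal to $\int\mathbf U_m\,d\boldsymbol\mu$ when $\deg m\le2n$.
\end{proof}

We have therefore to construct such operators on a space of dimension at most $D_n$. The integer $n\ge0$ is fixed from now on.

\section{A group of matrices and its character}

\subsection{A norm on matrices}

{\bf Notations.} Let $K=\F((1/t))$, with the ultrametric absolute value such that $|t|=q$. The ring $A$ is discrete in $K$, and $|a|=q^{\deg a}$ for nonzero $a\in A$. For $y\in K$, we denote by $\res y$ the coefficient of $t^{-1}$ in $y$. It vanishes if $y\in A$, and also if $|y|<q^{-1}$. We fix a nontrivial character $\psi$ of the additive group $\F$, and put
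$$R=q^{n+\frac12},\qquad \rho=q^{-\frac{n+2}2},\qquad w=\mat{0}{t^{2n+1}}{1}{0},\qquad \nu(b)=\mat1b01 .$$
Note that
\begin{equation}\label{num}
\rho<1,\qquad \rho^2R<q^{-1},\qquad \rho R>q^{-1}.
\end{equation}

We give $M_2(K)$ the norm
$$\left\|\mat abcd\right\|=\max\left(|a|,\;R^{-1}|b|,\;R|c|,\;|d|\right).$$
It is ultrametric and submultiplicative. We have $|\tr X|\le\|X\|$, and a matrix has the same norm as its adjugate.

As $w^2=t^{2n+1}$ is not a square in $K$, the subalgebra $E=K+Kw$ is a field. Let $e=\alpha+\beta w\in E^*$. Then $\|e\|=\max(|\alpha|,R|\beta|)$. The two terms of $\det e=\alpha^2-t^{2n+1}\beta^2$ have different absolute values, since $2n+1$ is odd, so $|\det e|=\|e\|^2$. It follows that $\|e^{-1}\|=\|e\|^{-1}$, and hence
\begin{equation}\label{isom}
\|eX\|=\|Xe\|=\|e\|\,\|X\|\qquad(e\in E^*,\ X\in M_2(K)).
\end{equation}

\subsection{Construction of the character}

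\begin{defi}
We put $H=\{1+X:\ \|X\|\le\rho\}$ and $J=E^*H$.
\end{defi}

As $\rho<1$, the set $H$ is an open subgroup of $G=GL_2(K)$. Its elements have norm $1$, and their determinants have absolute value $1$. By (\ref{isom}), $E^*$ normalizes $H$. So $J$ is a group, it contains the scalars $K^*$, and
\begin{equation}\label{det}
\|j\|^2=|\det j|\qquad(j\in J).
\end{equation}

\begin{lemma}\label{char}
There is a unitary character $\chi$ of $J$, trivial on $K^*$, such that
$$\chi(1+X)=\psi\big(\res\tr(wX)\big)\qquad\mbox{if }\|X\|\le\rho .$$
\end{lemma}

\begin{proof}
Let $\chi_0$ be the function on $H$ given by this formula. If $\|X\|,\|Y\|\le\rho$, then $|\tr(wXY)|\le R\rho^2<q^{-1}$. As $(1+X)(1+Y)=1+X+Y+XY$, this shows that $\chi_0$ is a character. It is invariant under conjugation by $E^*$, because $E$ commutes with $w$. It is trivial on $K^*\cap H$, because $\tr w=0$.

So $\lambda h\mapsto\chi_0(h)$ is a well-defined unitary character of the subgroup $K^*(E^*\cap H)$ of the abelian group $E^*$. The circle being divisible, it extends to a unitary character $\theta$ of $E^*$. We put $\chi(eh)=\theta(e)\chi_0(h)$. This is well defined since $\theta=\chi_0$ on $E^*\cap H$, and it is multiplicative by the invariance of $\chi_0$.
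\end{proof}

We fix such a character. Only its values on triangular matrices will have to be computed.

\begin{lemma}\label{tri}
An invertible matrix $\gamma=\smat ab0d$ belongs to $J$ if, and only if, $|a/d-1|\le\rho$ and $|b/d|\le\rho R$. In this case $\chi(\gamma)=\psi(\res(b/d))$.
\end{lemma}

\begin{proof}
The two inequalities say that $\gamma/d\in H$. If they hold, then $\gamma\in J$, and Lemma \ref{char} gives the value of $\chi(\gamma)=\chi(\gamma/d)$.

Conversely, let $\gamma=e(1+X)$, with $e=\alpha+\beta w$ and $\|X\|\le\rho$. Then $\|\gamma-e\|\le\rho\|e\|$. The lower left entry of $\gamma-e$ is $-\beta$, so $\|\beta w\|=R|\beta|\le\rho\|e\|$. Hence $\|e\|=|\alpha|$ and $\|\gamma-\alpha\|\le\rho|\alpha|$. The lower right entry now gives $|d-\alpha|\le\rho|\alpha|$. So $|d|=|\alpha|$ and $\|\gamma-d\|\le\rho|d|$, that is to say $\gamma/d\in H$.
\end{proof}

We put $k=\lceil n/2\rceil$. The nonzero absolute values of $K$ are integer powers of $q$. So, for both parities of $n$,
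\begin{equation}\label{borel}
\mat ab01\in J\quad\Longleftrightarrow\quad|a-1|\le q^{-k-1}\ \mbox{ and }\ |b|\le q^{k-1}.
\end{equation}

\section{From lattices to commuting operators}

\subsection{A space of functions and its dimension}

Let $\Gamma=GL_2(A)$. Elements of $K^2$ are written as rows. The map $g\mapsto A^2g$ identifies $\Gamma\backslash G$ with the set of \emph{lattices}, that is to say of $A$-modules generated by a basis of $K^2$.

\begin{defi}
Let $\V$ be the space of functions $\varphi:G\to\C$ such that
$$\varphi(\gamma gj)=\varphi(g)\chi(j)\qquad(\gamma\in\Gamma,\ g\in G,\ j\in J).$$
A double coset $\Gamma gJ$ is \emph{relevant} if $\chi(g^{-1}\gamma g)=1$ for all $\gamma$ in the group $\Gamma_g=\Gamma\cap gJg^{-1}$.
\end{defi}

An element of $\V$ vanishes on the double cosets which are not relevant. On each of the others it is determined by a single value.

\begin{prop}\label{dim}
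There are at most $D_n$ relevant double cosets. In particular, $\dim\V\le D_n$.
\end{prop}

\begin{proof}
For $u\in K^*$ and $s\in K$, we put $g(u,s)=\smat{1/u}{s}{0}{1}$. Then
\begin{equation}\label{moves}
\nu(c)\,g(u,s)=g(u,s+c),\qquad g(u,s)\mat ab01=g(u/a,\;s+b/u).
\end{equation}

1. \emph{Reduction.} Every vector of $K^2$ can be written $(\beta,\alpha)=(0,1)e$ for a unique $e=\alpha+\beta w\in E$. We give it the norm $\|e\|=\max(R|\beta|,|\alpha|)$. By (\ref{isom}), right multiplication by an element of $E^*$ multiplies all these norms by the same factor.

Let $g\in G$. A ball contains finitely many points of the lattice $A^2g$, so this lattice has a nonzero vector $v$ of least norm. It is primitive, so it is part of an $A$-basis. Multiplying $g$ on the left by an element of $\Gamma$, we may assume that its second row is $v=(0,1)e$. Then $ge^{-1}=g(u,s)$ for some $u$ and $s$, and all nonzero vectors of $A^2g(u,s)$ have norm at least $1$.

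By the first formula of (\ref{moves}), we may assume that $|s|<1$. As the first row has norm at least $1$, we get $R/|u|\ge1$. So $|u|=q^r$ with $r\le n$. Multiplying the first row by an element of $\F^*$, we may also assume that the leading coefficient of $u$ is $1$.

2. \emph{Truncation.} By (\ref{borel}) and (\ref{moves}), the double coset does not change if we add to $u$ an element of absolute value at most $q^{r-k-1}$. Nor does it change if we add to $s$ an element of absolute value at most $q^{k-1-r}$. So every double coset contains a matrix $g(u,s)$ with $r\le n$ and
\begin{equation}\label{reps}
u=t^r+u_1t^{r-1}+\cdots+u_kt^{r-k},\qquad s=s_1t^{-1}+\cdots+s_{r-k}t^{-(r-k)},
\end{equation}
where $u_i,s_i\in\F$, and $s=0$ if $r\le k$. For $k\le r\le n$, this leaves $q^k\cdot q^{r-k}=q^r$ possibilities.

3. \emph{Relevance.} Suppose that $r<k$ and that the double coset is relevant. Let $1\le l\le k-r$, $\lambda\in\F$ and $c=\lambda t^{l-1}$. Then $\nu(c)\in\Gamma$, and (\ref{moves}) gives
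$$g(u,s)^{-1}\,\nu(c)\,g(u,s)=\nu(cu).$$
This matrix is in $J$, as $|cu|\le q^{k-1}$. So $\psi(\res(cu))=1$ for every $\lambda$. In other words, the coefficient of $t^{-l}$ in $u$ is zero for $1\le l\le k-r$.

If $r<0$, we may take $l=-r$, which contradicts the fact that the leading coefficient is $1$. If $0\le r<k$, we find that $u$ is a monic polynomial of degree $r$, which again leaves $q^r$ possibilities. Summing over $0\le r\le n$, we obtain $D_n$.
\end{proof}

For example, if $q=2$ and $n=2$, the seven remaining couples $(u,s)$ are
$$(1,0),\quad(t,0),\quad(t+1,0),\quad(t^2,0),\quad(t^2,t^{-1}),\quad(t^2+t,0),\quad(t^2+t,t^{-1}).$$

\subsection{The scalar product}

{\bf Notations.} We extend $\chi$ to $G$ by $0$ outside $J$. We denote by $\M_m$ the set of matrices of $M_2(A)$ whose determinant belongs to $\F^*m$. In particular, $\M_1=\Gamma$.

\medskip
For $g,h\in G$, the set $\M_m\cap gJh^{-1}$ is bounded by (\ref{det}), so it is finite. In particular the groups $\Gamma_g$ are finite. We give $\V$ the scalar product
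$$\langle\varphi,\varphi'\rangle=\sum_{g\in\Gamma\backslash G/J}\frac{\varphi(g)\overline{\varphi'(g)}}{|\Gamma_g|}.$$
The sum is finite by Proposition \ref{dim}, and it does not depend on the choice of the representatives. For $g\in G$, we define the Poincar\'e series $\Phi_g\in\V$ by
$$\Phi_g(h)=\sum_{\gamma\in\Gamma}\chi(g^{-1}\gamma h).$$

\begin{lemma}\label{repro}
For all $\varphi\in\V$ and $g\in G$, $\langle\varphi,\Phi_g\rangle=\varphi(g)$. The $\Phi_g$ span $\V$, and $\Phi_1\ne0$.
\end{lemma}

\begin{proof}
The function $\Phi_g$ is supported on $\Gamma gJ$, and $\Phi_g(g)$ is the sum of the values of a character of $\Gamma_g$. So $\Phi_g(g)=|\Gamma_g|$ if the double coset is relevant. Otherwise $\Phi_g(g)=0=\varphi(g)$. This proves the formula, which implies that only $0$ is orthogonal to all the $\Phi_g$.

Let $\gamma=\smat abcd\in\Gamma\cap J$. By (\ref{det}), $R|c|\le1$, so $c=0$ and $d\in\F^*$. Then $b/d\in A$, and $\chi(\gamma)=1$ by Lemma \ref{tri}. So $\Gamma J$ is relevant and $\Phi_1\neq0$.
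\end{proof}

\subsection{Hecke operators}

\begin{defi}
For $\varphi\in\V$, we put
$$T_m\varphi(g)=|m|^{-1/2}\sum_{\gamma\in\Gamma\backslash\M_m}\varphi(\gamma g).$$
\end{defi}

In other words, we sum $\varphi$ over the sublattices of $A^2g$ of index $m$. Here the index is the monic determinant of the inclusion. It is clear that $T_m$ preserves $\V$.

\begin{prop}\label{hecke}
\begin{enumerate}
\item The $T_p$, $p\in\Irr$, commute, and $T_m$ is obtained by substituting $T_p$ for $x_p$ in $\mathbf U_m$.
\item For all $g,h\in G$,
\begin{equation}\label{kernel}
\langle T_m\Phi_g,\Phi_h\rangle=|m|^{-1/2}\sum_{\gamma\in\M_m}\chi(g^{-1}\gamma h).
\end{equation}
\item The $T_m$ are self-adjoint.
\end{enumerate}
\end{prop}

\begin{proof}
1. We follow the classical argument \cite[Ch.~VII, \S5]{Serre}. Let $\Lambda$ be a lattice. If $m$ and $m'$ are coprime, a sublattice of index $mm'$ is contained in a unique sublattice of index $m$. So $T_mT_{m'}=T_{mm'}$.

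Let now $p\in\Irr$, $l\ge1$, and let $\Lambda''\subset\Lambda$ have index $p^{l+1}$. The sublattices of index $p$ correspond to the $|p|+1$ lines of $\Lambda/p\Lambda$. Exactly one of them contains $\Lambda''$, unless $\Lambda''\subset p\Lambda$, in which case all of them do. In the latter case $\Lambda''=p\Lambda'$, where $\Lambda'$ has index $p^{l-1}$, and $\varphi(\Lambda'')=\varphi(\Lambda')$ because $\chi$ is trivial on $K^*$. With our normalization, this gives
$$T_pT_{p^l}=T_{p^{l+1}}+T_{p^{l-1}},$$
which is the recurrence (\ref{rec}).

2. By Lemma \ref{repro}, the left-hand side is $T_m\Phi_g(h)$. We then combine the sum over $\Gamma\backslash\M_m$ with the sum over $\Gamma$.

3. The map $\gamma\mapsto(\det\gamma)\gamma^{-1}$ is a bijection of $\M_m$. As $\chi$ is unitary and trivial on $K^*$,
$$\overline{\chi(g^{-1}\gamma h)}=\chi\big(h^{-1}(\det\gamma)\gamma^{-1}g\big).$$
So exchanging $g$ and $h$ in (\ref{kernel}) conjugates the result. We conclude by Lemma \ref{repro}, since the $\Phi_g$ span $\V$.
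\end{proof}

\section{A minimal cubature formula}

\subsection{Exactness in degree $2n$}

\begin{prop}\label{vanish}
If $1\le\deg m\le2n$, then $\langle T_m\Phi_1,\Phi_1\rangle=0$.
\end{prop}

\begin{proof}
By (\ref{kernel}), we must show that the sum of $\chi(\gamma)$ over $\gamma=\smat abcd\in\M_m\cap J$ is zero. For such a matrix, (\ref{det}) gives
$$R|c|\le\|\gamma\|=|m|^{1/2}\le q^n<R .$$
As $c\in A$, this forces $c=0$. By Lemma \ref{tri}, the sum is therefore
$$\sum_{\substack{a,d\in A,\ ad\in\F^*m\\|a/d-1|\le\rho}}\quad\sum_{\substack{b\in A\\|b|\le\rho R|d|}}\psi\big(\res(b/d)\big).$$
Let us fix $a$ and $d$. They have the same degree and $m\neq1$, so $\deg d\ge1$. The polynomial $b$ ranges over a finite $\F$-vector space, which contains $t^{\deg d-1}$ by (\ref{num}). The linear form $b\mapsto\res(b/d)$ does not vanish at this element. So the inner sum is zero.
\end{proof}

\begin{theo}\label{main}
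The space $\V$ has dimension $D_n$, and the $T_p$ have $D_n$ distinct joint eigenvalues $x^{(i)}$ on it. These are the nodes of a formula (\ref{cub}) with positive weights. No formula (\ref{cub}) with real weights has fewer nodes.
\end{theo}

\begin{proof}
Let $\xi$ be the unit vector obtained by normalizing $\Phi_1$. By Propositions \ref{hecke} and \ref{vanish}, Lemma \ref{spectral} applies and gives a formula with $N=\dim\V$ nodes. Proposition \ref{dim} gives $N\le D_n$. The rest follows from Lemma \ref{stroud}.
\end{proof}

{\bf Remarks.}
\begin{enumerate}
\item The construction is effective. Formula (\ref{kernel}), applied to the representatives (\ref{reps}), gives the matrices of the $T_p$ as finite character sums. It remains to diagonalize them.
\item For $n\ge1$, no formula with $D_n$ nodes has degree $2n+1$. Indeed, let $x,y$ be two variables of degree $1$, and let $M_x,M_y$ be the multiplications by $x$ and $y$ on $\Pol_n$, followed by the orthogonal projection on $\Pol_n$. For such a formula, both would be diagonal in the basis $(\ell_i)$ of Lemma \ref{stroud}. But $M_xM_yU_n(x)=0$, whereas $M_yM_xU_n(x)=yU_{n-1}(x)$.
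\end{enumerate}

\subsection{Position of the nodes}

We use the Ramanujan--Petersson conjecture for $GL_2$ over function fields, proved by Drinfeld \cite{Drinfeld}: the unramified local components of a unitary cuspidal automorphic representation are tempered. As $A$ is principal, the functions on $\Gamma\backslash G$ are the adelic automorphic functions which are unramified at all finite places, and there is a single cusp. In our notation the theorem reads as follows.

\begin{theo}[Drinfeld]\label{drinfeld}
Let $\varphi\neq0$ be a function on $\Gamma\backslash G/K^*$, invariant on the right under an open subgroup of $G$. Suppose that $\varphi$ is cuspidal, that is to say
$$\varphi_0(g):=\int_{K/A}\varphi(\nu(c)g)\,dc=0\qquad\mbox{for all }g\in G.$$
If $T_p\varphi=x_p\varphi$ for all $p\in\Irr$, then $|x_p|\le2$ for all $p\in\Irr$.
\end{theo}

\begin{prop}\label{inside}
The nodes of Theorem \ref{main} belong to $\Omega$.
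\end{prop}

\begin{proof}
The kernel of the character $\chi$ is open, so it is enough to show that every $\varphi\in\V$ is cuspidal. We have $\varphi_0(\nu(c)gj)=\varphi_0(g)\chi(j)$ for $c\in K$ and $j\in J$. Every element of $G$ is of the form $g(u,s)e$ with $e\in E^*$, so we may take $g=g(u,s)$.

Choose $\lambda\in\F$ with $\psi(\lambda)\ne1$, and put $b=\lambda/t$. By (\ref{borel}), $\nu(b)\in J$, and by (\ref{moves}), $g\,\nu(b)=\nu(b/u)\,g$. Hence $\psi(\lambda)\varphi_0(g)=\varphi_0(g)$, and $\varphi_0(g)=0$.
\end{proof}

Theorem \ref{main} and Proposition \ref{inside} together give the main theorem.

\section{Applications to interpolation and to iterated integrals}

\subsection{Lagrange interpolation}

By Lemma \ref{stroud} and Proposition \ref{inside}, a continuous real function $f$ on $\Omega$ has a unique interpolant $L_nf\in\Pol_n$ at the nodes of Theorem \ref{main}. Sloan observed \cite{Sloan} that formulas attaining Stroud's bound extend the Erd\H{o}s--Tur\'an theorem on mean convergence of interpolation. His argument gives the first part of the following statement.

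\begin{cor}
For every continuous real function $f$ on $\Omega$,
$$\|f-L_nf\|_{L^2(\boldsymbol\mu)}\le2\inf_{P\in\Pol_n}\|f-P\|_\infty,\qquad
\|L_nf\|_\infty\le\sqrt{\binom{n+3}3D_n}\;\|f\|_\infty .$$
In particular, $L_nf$ tends to $f$ in $L^2(\boldsymbol\mu)$.
\end{cor}

\begin{proof}
As $(L_nf)^2\in\Pol_{2n}$, we have $\|L_nf\|_{L^2}^2=\sum_i\lambda_if(x^{(i)})^2\le\|f\|_\infty^2$. Applying this to $f-P$ gives the first inequality. The convergence follows from the Stone--Weierstrass theorem.

By the Cauchy--Schwarz inequality,
$$|L_nf(x)|^2\le\|f\|_\infty^2\sum_{\deg m\le n}\mathbf U_m(x)^2.$$
On $[-2,2]$ we have $U_l^2\le(l+1)^2\le\binom{l+3}3$. So $\mathbf U_m(x)^2$ is at most the number of ways of writing $m$ as an ordered product of four monic polynomials. The sum of these numbers over all $m$ of degree $r$ is $\binom{r+3}3q^r$, which gives the second inequality.
\end{proof}

\subsection{Expected iterated integrals}

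The formula of Gauss for the number of monic irreducible polynomials of degree $r$ over $\F_q$ coincides with the formula of Witt for the free Lie algebra on $q$ generators \cite{Reut}. So this real Lie algebra has a basis $(e_p)_{p\in\Irr}$ in which $e_p$ is homogeneous of degree $\deg p$. For $x\in\R^{\Irr}$, we put
$$S(x)=\exp\Big(\sum_{\deg p\le2n}x_pe_p\Big),$$
in the tensor algebra of $\R^q$ truncated above degree $2n$. By the theorems of Chen and Chow \cite[Ch.~7]{FV}, the $S(x)$ are exactly the truncated signatures $S(X)$ of the piecewise linear paths $X$ in $\R^q$, that is to say their families of iterated integrals of order at most $2n$.

\begin{cor}
There are $1+q+\cdots+q^n$ piecewise linear paths $X_i$ and weights $\lambda_i>0$ such that
$$\int S(x)\,\boldsymbol\mu(dx)=\sum_i\lambda_iS(X_i).$$
This is impossible with fewer paths, even with real weights.
\end{cor}

\begin{proof}
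The coefficient in $S(x)$ of a word of length at most $2n$ is an element of $\Pol_{2n}$. These $D_{2n}$ polynomials are linearly independent. Indeed, the span of the $S(x)$ is a subalgebra of the truncated tensor algebra, and it contains the generators, which are logarithms of some of its elements. So they form a basis of $\Pol_{2n}$, and the identity of the statement is equivalent to (\ref{cub}).
\end{proof}

\subsection{Other gradings}

Forgetting some of the variables preserves (\ref{cub}), although not its minimality. For example, let $d\le q$ and keep only $d$ variables of degree $1$. We obtain a formula for $\mu^{\otimes d}$, exact in ordinary total degree $2n$, with positive weights and at most $1+q+\cdots+q^n$ nodes, all in $[-2,2]^d$. Averaging it with its image under $x\mapsto-x$ gives degree $2n+1$. If $q$ is the least prime power not smaller than $d$, the formula of degree $2n$ exceeds Stroud's bound $\binom{d+n}n$ by a factor at most $n!+o(1)$, as $d\to\infty$ with $n$ fixed.

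\medskip
The exact minimum is thus obtained for one family of gradings, in which the number of variables grows with the degree. We do not determine it for the ordinary degree on a cube of fixed dimension $d\ge3$, nor in odd degree. We do not treat the law of the Brownian signature either. The method is tied to the semicircle law, because the recurrence (\ref{rec}) is the one satisfied by the sums over sublattices of a lattice of rank two.

\end{document}
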